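\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Perm}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ov}{\mathcal{O}v}
\newcommand{\COv}{\mathfrak{C}\mathcal{O}v}
\newcommand{\col}{\mathfrak{c}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\be}{beg}
\DeclareMathOperator{\en}{end}

\begin{document}

\title[A short proof of the dimension theorem]{A short proof of the dimension theorem for consecutive patterns feasible regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of pattern-avoiding permutations closed under direct sums or under skew sums. Borga and Penaguiao showed that the limiting proportions of consecutive patterns of a given size form a closed convex set, and they computed its dimension.

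We give a short self-contained proof. Once each permutation is framed by two increasing ones, pattern counts become exactly additive, which yields closedness and convexity. A single subtraction then shows that every linear relation on the region is a telescoping sum, which yields the upper and the lower bound on the dimension together.

We also derive their descriptions of the regions for $312$-avoiding and for monotone-avoiding permutations from one elementary lemma on inversions.
\end{abstract}

\maketitle

\section{Introduction}

Avoiding a pattern is a global condition on a permutation, whereas counting consecutive patterns is a local measurement. The two interact in a delicate way: local pictures may overlap consistently, each avoid a given pattern, and still not fit into any permutation that avoids it. Nevertheless, Borga and Penaguiao \cite{BPavoid} found a single formula for the number of degrees of freedom of the local statistics, valid whichever pattern is avoided.

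In this paper we give a simpler proof of their main theorem (Theorem~\ref{thm:main}), in its full generality. The whole proof is contained in Section~\ref{sec:dim}. Afterwards we give short proofs of their results for $312$ and for monotone patterns (Theorems~\ref{thm:312} and~\ref{thm:mono}). None of the proofs relies on an outside result beyond elementary linear algebra and topology.

\subsection{The feasible regions and their dimension}

Let $\Perm_k$ be the set of permutations of size $k$. For a set of patterns $B$, let $\Av(B)$ be the family of permutations avoiding $B$, and let $\Av_k(B)$ consist of its members of size $k$. We assume throughout that the permutation $1$ belongs to $\Av(B)$, as otherwise there is nothing to study.

For fixed $k$, let $c(\sigma)\in\R^{\Perm_k}$ be the vector whose $\pi$-coordinate is the number of consecutive occurrences of $\pi$ in $\sigma$. The \emph{consecutive patterns feasible region} of $\Av(B)$ is
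\[
P^B_k:=\Big\{\lim_{m\to\infty}\frac{c(\sigma^m)}{|\sigma^m|}\ \Big|\ \sigma^m\in\Av(B),\ |\sigma^m|\to\infty,\ \text{and the limit exists}\Big\}.
\]
These regions record the possible local limits, in the sense of \cite{Borga}, of permutations in $\Av(B)$. The main theorem about them is the following.

\begin{thm}[{\cite[Theorem 1.1]{BPavoid}}]\label{thm:main}
Let $k\geq1$, and suppose that $\Av(B)$ is closed under the direct sum $\oplus$ or under the skew sum $\ominus$. Then $P^B_k$ is a closed convex set, and
\[
\dim P^B_k=|\Av_k(B)|-|\Av_{k-1}(B)|.
\]
\end{thm}

\begin{rem}
The hypothesis holds when $B$ consists of one pattern, since no pattern is both a non-trivial direct sum and a non-trivial skew sum.
\end{rem}

\subsection{Previous results and the origin of the arguments}

We recall two definitions from \cite{BPcycle,BPavoid}. They play no role in our proof of Theorem~\ref{thm:main}. Write $\be(\sigma)$ and $\en(\sigma)$ for the patterns of the first and of the last $k-1$ entries of $\sigma$.

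\begin{defn}
The \emph{overlap graph} $\Ov^B(k)$ has vertex set $\Av_{k-1}(B)$, and one edge from $\be(\pi)$ to $\en(\pi)$, labelled $\pi$, for each $\pi\in\Av_k(B)$.
\end{defn}

\begin{defn}
For a simple cycle $\gamma$ in a finite directed multigraph $G=(V,E)$, let $\vec e_\gamma\in\R^E$ be the uniform probability vector on the edges of $\gamma$. The \emph{cycle polytope} $P(G)$ is the convex hull of these vectors.
\end{defn}

For $B=\emptyset$, the feasible region is the cycle polytope of the overlap graph \cite{BPcycle}. This can fail for other $B$, already for $B=\{321\}$ and $k=3$ \cite[Fact 1.15]{BPavoid}.

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{BPavoid}. It obtains closedness by a diagonal argument and convexity by an asymptotic count, and then proves two inequalities by different methods.
\begin{itemize}
\item For the upper bound, walks are decomposed into cycles to show that $P^B_k\subseteq P(\Ov^B(k))$. The dimension of this polytope is then deduced from a result on circuit bases of strongly connected digraphs \cite{GLS}.
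\item For the lower bound, a point of $P^B_k$ is attached to each pattern that does not end with its maximum. A partial order is introduced on these patterns, and a matrix of coordinates is shown to be triangular.
\end{itemize}
We replace both steps by a direct computation of the orthogonal complement of $P^B_k$ (Proposition~\ref{prop:relations}). No graph, cycle decomposition, partial order or triangular matrix is needed.

Several ingredients are borrowed. Separating blocks by increasing permutations, and balancing numbers of copies to form convex combinations, both come from \cite{BPavoid}. Recovering a potential from a function with zero sums along closed orbits is the classical argument behind Kirchhoff's voltage law and Liv\v{s}ic's theorem \cite{Livsic}. What we add is that it can be run on framed permutations alone, so that one never has to know which walks of the overlap graph come from $\Av(B)$. For words, an analogue of Proposition~\ref{prop:relations} is due to Hartnick and Talambutsa \cite[Section 2]{HT}. Their proof also pads words, and it uses de Bruijn graphs for one bound and a triangular matrix for the other.

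\subsection{Additional results on the feasible regions}

Up to reversal and complementation, the next two theorems cover all patterns of size three and all monotone patterns.

\begin{thm}[{\cite[Theorem 1.14]{BPavoid}}]\label{thm:312}
For every $k\geq1$ we have $P^{312}_k=P(\Ov^{312}(k))$.
\end{thm}

Let $\nu_n=n\cdots21$. The coloured overlap graph $\COv^{\nu_n}(k)$, whose edges are certain coloured patterns, is recalled in Definition~\ref{def:coloured}. Let $\Pi$ be the linear map that forgets the colours.

\begin{thm}[{\cite[Theorem 1.16]{BPavoid}}]\label{thm:mono}
For every $k\geq1$ and $n\geq2$ we have $P^{\nu_n}_k=\Pi\big(P(\COv^{\nu_n}(k))\big)$.
\end{thm}

Both theorems follow from Lemma~\ref{lem:greedy}. The insertion rule in that lemma is essentially the one used for $312$ in \cite[Section 3]{BPavoid}, so our proof of Theorem~\ref{thm:312} is only a rearrangement of theirs. (See also \cite{EKS} on the cycles of $\Ov^{312}(k)$.) The new observation is that the same rule settles the monotone case. This removes the analysis of active sites in \cite[Section 4]{BPavoid}.

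\subsection{Open questions}

Borga and Penaguiao conjectured that $P^B_k$ is a polytope under the hypothesis of Theorem~\ref{thm:main} \cite[Conjecture 1.13]{BPavoid}. Our proof does not decide this. It would be interesting to know for which other patterns Lemma~\ref{lem:greedy}, combined with a finite set of colours, describes the region.

\subsection{Notation}

The size of a permutation $\sigma$ is $|\sigma|$. The \emph{pattern} of a sequence of distinct numbers is the permutation with the same relative order, and $\sigma$ \emph{avoids} $B$ if none of its subsequences has its pattern in $B$. The sum $\sigma\oplus\tau$ (resp.\ $\sigma\ominus\tau$) consists of a copy of $\sigma$ followed by a copy of $\tau$ lying entirely above (resp.\ below) it. An \emph{inversion} of $\sigma$ is a pair $i<j$ with $\sigma(i)>\sigma(j)$. The dimension of a convex set is that of its affine hull.

The \emph{windows} of $\sigma$ are the patterns of its blocks of $k$ consecutive entries, listed from left to right. Thus $c(\sigma)$ is the sum of the basis vectors $\vec e_\pi$ over the windows $\pi$ of $\sigma$.

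The set $\Av_0(B)$ consists of the empty permutation. For $k=1$ the region is a single point and the three theorems are immediate, so \emph{from now on $k\geq2$}, and all permutations are non-empty.

\section{Topology and dimension of the feasible regions}\label{sec:dim}

Here we prove Theorem~\ref{thm:main}. Complementation, $\sigma(i)\mapsto|\sigma|+1-\sigma(i)$, exchanges $\oplus$ with $\ominus$ and merely permutes the coordinates of the region. So we may assume that $\CC:=\Av(B)$ is closed under $\oplus$. Put $\CC_j:=\Av_j(B)$ and $P:=P^B_k$. The windows of a member of $\CC$ lie in $\CC_k$, so we work in $\R^{\CC_k}$.

Let $\iota:=12\cdots(k-1)$, which lies in $\CC$. For $\sigma\in\CC$, set
\[
\hat c(\sigma):=c(\iota\oplus\sigma\oplus\iota),\qquad q(\sigma):=\frac{\hat c(\sigma)}{w(\sigma)},
\]
where $w(\sigma):=|\sigma|+k-1$ is the sum of the coordinates of $\hat c(\sigma)$. The family $\CC$ is closed under the associative product $\sigma*\tau:=\sigma\oplus\iota\oplus\tau$, and
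\begin{equation}\label{eq:additive}
\hat c(\sigma*\tau)=\hat c(\sigma)+\hat c(\tau).
\end{equation}
Indeed, a block of $k$ consecutive entries of $\iota\oplus\sigma\oplus\iota\oplus\tau\oplus\iota$ lies in the first three summands or in the last three, but not in both, because $|\iota|=k-1$.

\begin{prop}\label{prop:closure}
The region $P$ is the closure of $Q:=\{q(\sigma)\mid\sigma\in\CC\}$, and it is convex.
\end{prop}

\begin{proof}
Framing $\sigma$ adds at most $2k-2$ windows, so $q(\sigma)-c(\sigma)/|\sigma|\to0$ as $|\sigma|\to\infty$. Hence $P$ is the set of limits of sequences $q(\sigma^m)$ with $\sigma^m\in\CC$ and $|\sigma^m|\to\infty$. The condition on the sizes can be dropped, since $q(\sigma*\cdots*\sigma)=q(\sigma)$ by \eqref{eq:additive}. So $P=\overline Q$.

Again by \eqref{eq:additive}, $q$ sends the product of $w(\tau)$ copies of $\sigma$ and $w(\sigma)$ copies of $\tau$ to $\frac12(q(\sigma)+q(\tau))$. Thus $Q$ contains the midpoint of any two of its points, and so its closure is convex.
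\end{proof}

We now find all linear relations on $P$. Define a linear map $\delta\colon\R^{\CC_{k-1}}\to\R^{\CC_k}$ by
\[
(\delta g)(\pi):=g(\en(\pi))-g(\be(\pi)).
\]
Successive windows $\pi,\pi'$ satisfy $\en(\pi)=\be(\pi')$. So the sum of $\delta g$ over the windows of a permutation $\sigma\in\CC$ of size at least $k$ telescopes:
\begin{equation}\label{eq:telescope}
\langle\delta g,c(\sigma)\rangle=g(\en(\sigma))-g(\be(\sigma)).
\end{equation}

\begin{prop}\label{prop:relations}
The image of $\delta$ is $P^\perp$, and its kernel consists of the constant functions.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:closure}, $f\in P^\perp$ if and only if $\langle f,\hat c(\sigma)\rangle=0$ for all $\sigma\in\CC$. Every $\delta g$ has this property by \eqref{eq:telescope}, since $\iota\oplus\sigma\oplus\iota$ begins and ends with $\iota$.

Conversely, let $f\in P^\perp$, and define $g(\rho):=\langle f,c(\iota\oplus\rho)\rangle$ for $\rho\in\CC_{k-1}$. Take $\pi\in\CC_k$, and put $\alpha:=\be(\pi)$ and $\beta:=\en(\pi)$. Listing from left to right the windows of $\iota\oplus\pi\oplus\iota$ and of $\iota\oplus\beta\oplus\iota$ gives
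\begin{align*}
\hat c(\pi)&=c(\iota\oplus\alpha)+\vec e_\pi+c(\beta\oplus\iota),\\
\hat c(\beta)&=c(\iota\oplus\beta)+c(\beta\oplus\iota).
\end{align*}
Subtracting and pairing with $f$, we get $0=g(\alpha)+f(\pi)-g(\beta)$. Hence $f=\delta g$.

Finally, $\delta$ vanishes on constants, and if $\delta g=0$ then \eqref{eq:telescope} applied to $\iota\oplus\rho$ gives $g(\rho)=g(\iota)$ for every $\rho\in\CC_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The region is closed and convex by Proposition~\ref{prop:closure}. By Proposition~\ref{prop:relations} we have $\dim P^\perp=|\CC_{k-1}|-1$, so the linear span of $P$ has dimension $|\CC_k|-|\CC_{k-1}|+1$. The affine hull of $P$ has dimension one less, because $P$ is non-empty and lies in the hyperplane $\sum_\pi v_\pi=1$, which misses the origin.
\end{proof}

\begin{rem}
We used only that $\CC$ is non-empty and closed under $\oplus$ and under taking \emph{consecutive} patterns. The conclusion therefore holds for every such family.
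\end{rem}

\section{The region for $312$-avoiding permutations}

The key step for Theorems~\ref{thm:312} and~\ref{thm:mono} is to realize a prescribed sequence of windows by a permutation in which every long inversion splits into shorter ones.

\begin{lem}\label{lem:greedy}
Let $\pi_1,\dots,\pi_s\in\Perm_k$ satisfy $\en(\pi_t)=\be(\pi_{t+1})$ for all $t<s$. There is a permutation $\sigma$ with windows $\pi_1,\dots,\pi_s$ such that, for each inversion $(i,j)$ with $j-i\geq k$, some $u$ with $i<u<j$ satisfies $\sigma(i)>\sigma(u)>\sigma(j)$.
\end{lem}

\begin{proof}
We choose distinct real numbers $x_1,\dots,x_{s+k-1}$ in turn, and let $\sigma$ be their pattern. Start with $x_1\cdots x_k=\pi_1$. For $j>k$, the $k-1$ numbers preceding $x_j$ have pattern $\en(\pi_{j-k})=\be(\pi_{j-k+1})$. The values of $x_j$ that complete them to $\pi_{j-k+1}$ form a non-empty open interval, whose upper end $b$ is either $+\infty$ or some $x_u$ with $j-k<u<j$. Choose $x_j$ in this interval, above all the earlier numbers that are smaller than $b$.

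If $i\leq j-k$ and $x_i>x_j$, then $x_i\geq b$. So $b=x_u$ with $i<u<j$, and $x_i>x_u>x_j$.
\end{proof}

The passage from walks to polytopes is standard; see \cite{BPcycle}, or \cite{Ziemian} in symbolic dynamics. We include the proof.

\begin{lem}\label{lem:walks}
Let $\Av(B)$ be closed under $\oplus$, and let $G=(V,E)$ be a finite directed multigraph with edges labelled by elements of $\Perm_k$. Let $\Pi\colon\R^E\to\R^{\Perm_k}$ send the basis vector of each edge to that of its label. Suppose that the label sequences of the non-empty walks in $G$ are exactly the window sequences of the members of $\Av(B)$ of size at least $k$. Then $P^B_k=\Pi(P(G))$.
\end{lem}

\begin{proof}
Going $m$ times around a simple cycle $\gamma$ gives a permutation $\sigma\in\Av(B)$ of size $m|\gamma|+k-1$ with $c(\sigma)=m|\gamma|\,\Pi(\vec e_\gamma)$. Letting $m\to\infty$ shows that $\Pi(\vec e_\gamma)\in P^B_k$. By convexity, $\Pi(P(G))\subseteq P^B_k$.

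Conversely, take a large $\sigma\in\Av(B)$ and a walk labelled by its windows. Delete simple cycles from the walk until fewer than $|V|$ edges remain. This writes $c(\sigma)$ as $(|\sigma|-O(1))\,\vec p+O(1)$ with $\vec p\in\Pi(P(G))$, where the constants depend only on $G$ and $k$. Since $\Pi(P(G))$ is compact, it contains $P^B_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:312}]
The family $\Av(312)$ is closed under $\oplus$, and the windows of each of its members form a walk in $\Ov^{312}(k)$. By Lemma~\ref{lem:walks}, it suffices to show that the permutation $\sigma$ given by Lemma~\ref{lem:greedy} for a walk in this graph avoids $312$.

Otherwise, choose $i<r<j$ with $\sigma(r)<\sigma(j)<\sigma(i)$ and $j-i$ minimal. The windows avoid $312$, so $j-i\geq k$, and Lemma~\ref{lem:greedy} provides $u$ with $i<u<j$ and $\sigma(i)>\sigma(u)>\sigma(j)$. In particular $u\neq r$. If $u<r$, then $312$ occurs at the positions $u,r,j$. If $u>r$, it occurs at the positions $i,r,u$. Both cases contradict minimality.
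\end{proof}

\section{The region for monotone-avoiding permutations}

\subsection{The coloured overlap graph}

The \emph{RITMO colouring} of \cite{BPavoid} treats the entries of a permutation in decreasing order of value. It gives each entry the least positive integer not already given to a larger entry on its left.

This is the classical labelling of position $j$ by the maximal length $\ell(j)$ of a decreasing subsequence ending at $j$. Indeed, on the larger entries to the left of $j$, the function $\ell$ takes exactly the values $1,\dots,\ell(j)-1$, so the two colourings agree by induction. In particular:
\begin{itemize}
\item[(a)] the colour of $i$ is smaller than the colour of $j$ whenever $(i,j)$ is an inversion;
\item[(b)] a $\nu_n$-avoiding permutation uses only the colours $1,\dots,n-1$;
\item[(c)] deleting the last entry does not change the other colours.
\end{itemize}

\begin{defn}[\cite{BPavoid}]\label{def:coloured}
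A coloured pattern is \emph{inherited} if it is formed by the last entries of some $\nu_n$-avoiding permutation, together with their RITMO colours. The graph $\COv^{\nu_n}(k)$ has the inherited coloured patterns of size $k-1$ as vertices and those of size $k$ as edges. Each edge goes from the coloured pattern of its first $k-1$ entries to that of its last $k-1$ entries.
\end{defn}

By (c), every block of consecutive entries of a RITMO-coloured $\nu_n$-avoiding permutation forms an inherited pattern. So the graph is well defined, and the coloured windows of such a permutation form a walk in it.

\subsection{The proof of the projection theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The family $\Av(\nu_n)$ is closed under $\oplus$. Label each edge of $\COv^{\nu_n}(k)$ by its uncoloured pattern. By Lemma~\ref{lem:walks} and the preceding paragraph, it remains to show that the labels along any walk are the windows of a $\nu_n$-avoiding permutation.

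Let $\sigma$ be given by Lemma~\ref{lem:greedy} for these labels. The colourings of successive edges agree on their overlaps, so by (b) they combine into a colouring $\col$ of the positions of $\sigma$ by $1,\dots,n-1$. We claim that $\col(i)<\col(j)$ for every inversion $(i,j)$ of $\sigma$. If $j-i<k$, both positions lie in one window and the claim is (a). Otherwise Lemma~\ref{lem:greedy} splits $(i,j)$ into two shorter inversions $(i,u)$ and $(u,j)$, and the claim follows by induction on $j-i$.

Thus the colours strictly increase along any decreasing subsequence of $\sigma$, which therefore has at most $n-1$ terms.
\end{proof}

\begin{rem}
We never show that $\col$ is the RITMO colouring of $\sigma$, and this is where the work is saved. The same proof applies to the larger graph built from all patterns coloured by $1,\dots,n-1$ subject to (a). So $P^{\nu_n}_k$ can be computed without deciding which colourings are inherited.
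\end{rem}

\end{document}
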